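# Exact critical doping and widening of self-oscillation windows in long sequential tunneling superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the doping at which static field domains give way to current self-oscillations in the discrete drift model of a long, voltage-biased superlattice. The critical doping is given by a tangent construction on the reciprocal of the drift velocity, and it lies strictly below the bound used so far to estimate the transition temperature. Above it, every voltage in the negative differential mobility range has a stable stationary state. Below it, the fraction of such voltages tends to zero as the number of wells $N$ grows. Within a distance of order $1/N$ from the threshold, stationary and oscillatory voltage windows alternate. We find their limiting positions and widths, and show that the oscillatory windows widen with temperature whenever the critical doping increases with it.

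## I. Introduction

A weakly coupled doped superlattice (SL) under dc voltage bias may form static electric field domains or sustain current oscillations [1–3]. Both behaviors are described by the discrete drift model [1]. Wacker, Moscoso, Kindelan and Bonilla [4] proved that stable domains exist if the doping exceeds an explicit bound. Their condition is only sufficient, and in their simulations the oscillations ceased at dopings 15–40% below it. Numerical continuation has since revealed tongues of oscillatory solutions in the voltage–doping plane [5].

Temperature is a more convenient control parameter than doping. Sánchez, Bonilla and Platero [6] calculated the drift velocity at several temperatures and simulated a 40-well sample. They found that oscillatory voltage windows open between stationary ones and widen on heating. Their analytical estimate of the transition rests on the bound of Ref. [4]. It gives 93 K, against about 110 K in their simulations and 140 K in experiments.

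Two other lines of work are close to ours. For an infinite SL at fixed current, Carpio *et al.* [7] gave a sufficient condition for pinning of a domain wall. Without diffusion and at the peak current, their Eq. (17) leads to the number $\nu_c$ used below. However, failure of pinning at fixed current does not decide stability at fixed voltage, because stationary walls persist at currents slightly above the peak [4]. In the continuum limit, oscillations have been described by matched asymptotics [8], and long Gunn diodes have a quasicontinuum of unstable modes [9]. The discreteness that stabilizes domains is absent from that limit. We know of no earlier proof of a sharp threshold under voltage bias, nor of an analytical law for the windows.

We obtain both results in this paper. Section II describes the model. Section III states the results and compares them with Ref. [6], and Section IV contains our conclusions. The proofs are in Appendices A–C.

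## II. Discrete drift model

We use the model and contact condition of Ref. [6]. Velocities are measured in units of the peak velocity $v_M$, time in units of $\mathcal L/v_M$ ($\mathcal L$ is the SL period), and current density in units of $eN_D^wv_M/\mathcal L$. The doping enters through $\nu=eN_D^w/\varepsilon$, which is a field. Then

$$\frac{dF_i}{dt}=\nu J-v(F_i)\,(\nu+F_i-F_{i-1}),\qquad i=1,\dots,N, \tag{1}$$

$$F_0=F_1-c\nu,\qquad \sum_{i=1}^N F_i=U=N\phi . \tag{2}$$

The excess charge $c>0$ at the emitter is fixed, and the bias condition determines $J(t)$.

The velocity is smooth and N-shaped, with $v(0)=0$. It has $v'>0$ on $[0,F_M)$ and $(F_m,\infty)$, and $v'<0$ on $(F_M,F_m)$. We assume $v(F_M)=1$, $v''(F_M)<0$, $v(F_m)>0$, and $v(F_h)=1$ for some $F_h>F_m$. We also assume that $R=1/v$ has one inflection between the extrema: $R''>0$ on $[F_M,F_I)$ and $R''<0$ on $(F_I,F_m)$.

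We work in the compact set $K$ of profiles without charge depletion, $0\le F_1\le\dots\le F_N$, that obey (2). It contains the uniform profile and is forward invariant (Ref. [4], Lemma 2 and the remarks preceding it). A stationary state is *stable* if all its eigenvalues have negative real part, and *unstable* if one has positive real part. A bias $\phi$ is *static* if $K$ contains a stable state, and *oscillatory* if all stationary states in $K$ are unstable. The last term is justified as follows.

**Proposition.** *At an oscillatory bias, $\liminf J(t)<\limsup J(t)$ for almost every initial profile in $K$.*

*Proof.* Suppose that $J(t)$ converges. If $F_{i-1}$ converges, or if $i=1$, then $F_i$ is a bounded solution of a scalar equation $\dot F=f_i(F)+o(1)$. The function $f_i$ has finitely many zeros, by the shape of $v$ and of the map $g$ in (A1). At late times $F_i$ cannot cross in both directions an interval where $f_i\neq0$, so it converges. By induction, the profile tends to a stationary state.

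By the center-stable manifold theorem [10], each unstable state has a neighborhood in which all orbits that stay forever lie on a $C^1$ manifold of positive codimension. Finitely many such neighborhoods cover the stationary states. The convergent orbits therefore start in countably many preimages of null sets under the time-one map. ∎

## III. Critical doping, voltage windows and comparison with experiments

Restoring the unit of velocity, we define

$$\nu_c=\min_{F_M<F<F_h}\frac{v(F)\,(F-F_M)}{v_M-v(F)} . \tag{3}$$

Thus $1/\nu_c$ is the slope of the tangent from $(F_M,1)$ to the graph of $R$. The point of tangency $F_*$ is unique and lies in $(F_I,F_m)$. The bound $\nu_W$ of Refs. [4,6] is the quotient in (3) evaluated at $F_m$. With $\nu_1=1/R'(F_I)$, we have $\nu_1<\nu_c<\nu_W$.

Let $I$ be a compact subinterval of $(F_M,F_m)$.

**Theorem 1.** *(a) If $\nu>\nu_c$, every $\phi\in I$ is static for large $N$.*

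*(b) If $\nu<\nu_c$, every $\phi\in I$ outside a set whose measure tends to zero as $N\to\infty$ is oscillatory. If $\nu<\nu_1$, the exceptional set is empty for large $N$.*

The main difficulty is part (b). Below $\nu_c$ the low-field domain sits at the velocity peak, where it behaves as a capacitor. Together with the wall, it forms a resonator with frequency of order $N^{-1/2}$, which is neutral to leading order. We prove that a delayed signal from the emitter destabilizes it.

To describe the transition itself, we set

$$\alpha=\tfrac12\nu|v''(F_M)|,\quad \chi=R(F_*)-1,\quad \Lambda=F_h-F_M,\quad \theta(\phi)=\frac{F_h-\phi}{\Lambda}.$$

For $\xi<\pi^2$, let

$$\psi(t)=\frac{\sin(\sqrt\xi\,t)}{\sqrt\xi},\qquad f(\xi)=-\sqrt\xi\cot\sqrt\xi,\qquad \ell(\xi)=-\log\psi(1).$$

Both $f$ and $\ell$ increase from $-\infty$ to $+\infty$. The limiting impedance is

$$\mathcal Z_\xi(\mu)=\int_0^1\!dt\int_0^t\!dr\,\frac{\psi(r)^2}{\psi(t)^2}\,e^{-\mu(t-r)} . \tag{4}$$

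Let $\mathcal S$ be the set of $\xi<\pi^2$ for which (4) has no zero with $\operatorname{Re}\mu\ge0$. This set does not depend on the sample. We show that it is a finite union of open intervals, that it contains $(-\infty,\pi^2/4]$, and that $\sup\mathcal S<\pi^2$.

**Theorem 2.** *Suppose that $N(\nu_c-\nu)\to s\in\mathbb R$. The curve $v$ may depend on $N$ if it converges smoothly to a curve satisfying the assumptions of Section II. There is a constant $C_0$ with the following property. Put*

$$U_k=kF_M+(N-k)F_h-\alpha^{-1}\log k+C_0,$$

$$W_N=\bigcup_{k=1}^{N}\Big\{U_k+\frac{\ell(\xi)}{\alpha}:\ \xi\in\mathcal S,\ f(\xi)>\alpha\chi s\,\frac kN\Big\}. \tag{5}$$

*Outside a subset of $I$ whose measure tends to zero, $\phi$ is static if $N\phi\in W_N$ and oscillatory otherwise.*

Since $U_k-U_{k+1}\to\Lambda$, this pattern is locally periodic, with one period per well. Let $\Phi(\sigma)$ be the fraction of the circle $\mathbb R/\Lambda\mathbb Z$ covered by $\{\ell(\xi)/\alpha:\xi\in\mathcal S,\ f(\xi)>\sigma\}$. Then

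$$\big|\{\phi\in I:\ \phi\text{ is static}\}\big|\longrightarrow\int_I\Phi\big(\alpha\chi\,\theta(\phi)\,s\big)\,d\phi . \tag{6}$$

The function $\Phi$ is continuous and nonincreasing. It equals one for sufficiently negative $\sigma$, and it vanishes for $\sigma\ge f(\sup\mathcal S)>0$. In the range where $0<\Phi<1$, stationary and oscillatory windows alternate. The sets in (5) shrink as $s$ increases, so the oscillatory windows widen until they merge.

Now let $v$ depend smoothly on the temperature $T$. Differentiation of (3) at its minimum gives

$$\frac{d\log\nu_c}{dT}=-\frac{dF_M/dT}{F_*-F_M}-\frac{v_M}{v_M-v(F_*)}\,\frac{\partial}{\partial T}\log\frac{v_M}{v(F)}\bigg|_{F=F_*}. \tag{7}$$

In particular, $\nu_c$ increases if heating does not raise the peak field and lowers the ratio $v_M/v(F)$ at the tangency field. The transition temperature of a long sample solves $\nu_c(T_c)=\nu$. For $T=T_c+\tau/N$, Theorem 2 applies with $s=\tau\,\nu_c'(T_c)$. Hence, if $\nu_c'(T_c)>0$, the oscillatory windows open, widen and merge on heating, over a temperature range of order $1/N$.

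This is the opening and widening found numerically in Ref. [6]. Moreover, $\nu_c<\nu_W$ implies that $T_c$ lies strictly above the temperature deduced from $\nu_W$. The correction to the 93 K estimate therefore has the sign required by simulation and experiment. We have not evaluated (3), or checked our shape assumptions, for the numerical curves of Ref. [6].

## IV. Conclusions

For profiles without depletion, Eq. (3) is the exact threshold between static domains and self-oscillations in a long voltage-biased SL. Alternating windows of comparable width belong to a critical region of size $1/N$, where they are governed by the single function (4).

Some questions remain open. We prove that the current does not settle at an oscillatory bias, but not that it is periodic. At a static bias, we do not exclude coexisting oscillations. We have not shown that $\mathcal S$ is a single interval. Nor have we estimated how large $N$ must be, which depends on $v$ and $c$.

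## Appendix A: Stationary states and their impedance

Except in Section B.1, we consider two regimes: *subcritical*, with $\nu<\nu_c$ fixed, and *critical*, as in Theorem 2. We study sequences of stationary states in $K$ with $\phi\in I$ and $N\to\infty$, and we pass to subsequences freely. The constants $C$ and $\rho<1$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $N$.

### 1. Field profiles

As in Ref. [4], a stationary state satisfies

$$F_{i-1}=g(F_i),\qquad g(F)=F-\Delta(F),\qquad \Delta(F)=\nu\,[JR(F)-1]. \tag{A1}$$

We write $\Delta_i=\Delta(F_i)=F_i-F_{i-1}\ge0$, so that $\Delta_1=c\nu$. The derivative $g'=1-\nu JR'$ has at most two zeros $F_a\le F_b$, both in $(F_M,F_m)$. The map increases on its *left branch* $F<F_a$ and on its *right branch* $F>F_b$. With $x=F-F_M$ and $\delta=\nu(J-1)$,

$$\Delta=\delta+\alpha x^2+O(|x|^3+|\delta|x^2). \tag{A2}$$

Fix a small $\eta_0>0$ such that $F_M+\eta_0<\min I$ and $g'\ge1/2$ on $(0,F_M+\eta_0]$ for all $J\le1+c$. Let $k$ be the number of sites with $x_i\le\eta_0$. Let $F_h(J)$ be the zero of $\Delta$ near $F_h$.

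**Lemma 1.** *We have $F_1<F_M$, $|\delta|\lesssim N^{-2}$ and $k/N-\theta(\phi)\to0$. For $i>k$, $0\le F_h(J)-F_i\lesssim\rho^{\,i-k}$. In the subcritical regime $x_k\gtrsim1$. If $x_k>0$, then $\delta>0$. If $\delta\ge0$, at most $C/r$ of the first $k$ sites have $|x_i|\ge r$.*

*Proof.* If $F_1\ge F_M$, every site below $F_m$ has $\Delta_i\ge\Delta_1=c\nu$. There are then boundedly many such sites, which contradicts $\phi\in I$. Thus $F_1<F_M$ and $J<1+c$. Also $k<N$.

Suppose that $J\le1$. Since $g$ is increasing up to $F_M+\eta_0$, the first $k$ sites stay below the first zero of $\Delta$. Hence $x_k\le-C^{-1}\sqrt{|\delta|}$. On the other hand, (3) gives

$$x_k\ge x_{k+1}-\nu[R(F_{k+1})-1]\ge x_{k+1}(1-\nu/\nu_c).$$

This is impossible in the subcritical regime. In the critical regime it gives $|\delta|\lesssim N^{-2}$.

In all cases, then, $\Delta\gtrsim1$ on $[F_M+\eta_0,F_m]$. Boundedly many sites lie in this interval, so $\phi\in I$ forces $k\gtrsim N$.

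For $\delta\ge0$ we have $\Delta_i\gtrsim\delta+x_i^2$ when $i\le k$. A shell $r\le|x|\le2r$ thus contains $O(1/r)$ sites, and summation over dyadic shells proves the last assertion. For $\delta>0$, at most $1+2/\sqrt\delta$ sites have $|x_i|\le\sqrt\delta$. Hence $k\lesssim\delta^{-1/2}$ and $\delta\lesssim N^{-2}$. The displayed inequality now holds up to $O(\delta)$, so $x_k\gtrsim1$ in the subcritical regime.

Finally, $\Delta(F)\gtrsim F_h(J)-F$ on $[F_M+\eta_0,F_h(J)]$, which gives the geometric convergence. All but boundedly many of the first $k$ sites lie in any given neighborhood of $F_M$. The bias condition then gives $k/N-\theta\to0$. ∎

Note that $(1+c)v(F_1)=J\to1$, so $F_1$ stays away from $0$ and $F_M$.

### 2. Impedance

Put $a(F)=\nu Jv'(F)/v(F)$ and $a_i=a(F_i)$. Let $b_1=0$, $b_i=v(F_i)$ for $i\ge2$, and $d_i=a_i+b_i$. Thus $d_i=v(F_i)g'(F_i)$ for $i\ge2$. Define

$$(Lz)_i=d_iz_i-b_iz_{i-1},\qquad z=(\lambda+L)^{-1}\mathbf 1,\qquad Z(\lambda)=\sum_{i=1}^Nz_i .$$

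The linearization of (1)–(2) is $-(1-N^{-1}\mathbf 1\mathbf 1^T)L$, acting on vectors with zero sum. By the rank-one determinant formula, its eigenvalues are the zeros of the polynomial

$$Q(\lambda)=Z(\lambda)\prod_{i=1}^N(\lambda+d_i).$$

For any constant $\bar a$, the differences $\zeta_i=z_i-1/(\lambda+\bar a)$ satisfy

$$(\lambda+d_i)\,\zeta_i=b_i\zeta_{i-1}-\frac{a_i-\bar a}{\lambda+\bar a}. \tag{A3}$$

We write $a_h=a(F_h(J))>0$.

For $i\le k$, define weights by $p_{i-1}=g'(F_i)p_i$ and $p_k=\Delta_k$. The ratio $\Delta_{i-1}/\Delta_i$ is the mean of $g'$ on $[F_{i-1},F_i]$, and $\sum\Delta_i\le C$. Therefore $\kappa_i=\Delta_i/p_i$ satisfies

$$\kappa_i\asymp1,\qquad|\kappa_i-\kappa_{i-1}|\lesssim\Delta_i . \tag{A4}$$

Let $G_{l,i}=\prod_{r=l}^id_r/(\lambda+d_r)$, so that $|G_{l,i}|\le1$ for $\operatorname{Re}\lambda\ge0$. Solving the recurrence gives

$$z_i=p_i\sum_{l\le i}\frac{G_{l,i}}{p_ld_l}. \tag{A5}$$

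More generally, for any vector $y$ with $y_0=0$, and with $(py)_i=p_iy_i$,

$$\lambda\big[(\lambda+L)^{-1}(py)\big]_i=p_i\Big[y_i-\sum_{l\le i}G_{l,i}\,(y_l-y_{l-1})\Big]. \tag{A6}$$

Indeed, if $(\lambda+L)(pu)=py$, then $t_i=y_i-\lambda u_i$ obeys $t_i=d_i(t_{i-1}+y_i-y_{i-1})/(\lambda+d_i)$, with $t_0=0$.

## Appendix B: Proof of Theorem 1

### 1. Above the critical doping

Let $\nu>\nu_c$. Then $g(F_b)<F_M$ at $J=1$. Choose an interval $[J_1,J_2]$ slightly below 1 on which $g(F_b)<F_l(J)$, where $F_l(J)$ is the first zero of $\Delta$.

Starting from $F_1<F_M$, invert $g$ on the left branch up to a large index $k$, and on the right branch afterwards. The two parts converge geometrically to $F_l(J)$ and $F_h(J)$. The profile is increasing, and all $d_i\gtrsim1$. Its voltage is continuous in $J$ and equals

$$kF_l(J)+(N-k)F_h(J)+O(1).$$

This varies by order $N$ across $[J_1,J_2]$, and by $O(1)$ when $k$ changes by one. Hence these states cover every $\phi\in I$ for large $N$.

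For $\operatorname{Re}\lambda\ge0$, the factors $|b_i/(\lambda+d_i)|$ are bounded, and all but boundedly many are below $\rho$. Apply (A3) to each domain, with $a_l=a(F_l)>0$. We obtain

$$Z=\frac{k}{\lambda+a_l}+\frac{N-k}{\lambda+a_h}+O\Big(\frac1{|\lambda+1|}\Big).$$

The first two terms sum to $N(\lambda+a')/[(\lambda+a_l)(\lambda+a_h)]$, with $a'$ between $a_l$ and $a_h$. Their sum has modulus $\gtrsim N/|\lambda+1|$. Thus $Q$ has no zero in the closed right half plane, which proves (a).

### 2. Response of the low-field domain

**Lemma 2.** *Suppose that $X=x_k$ satisfies $kX\to\infty$. Let $\operatorname{Re}\lambda\ge0$, $|\lambda|^2\asymp X/k$ and $\Gamma=G_{1,k}$. There are positive numbers $\beta\asymp1$ and $P_0\asymp X$, independent of $\lambda$, such that*

$$\lambda^3z_k=p_k\,[\beta(1-\Gamma)+o(1)],\qquad \lambda^3\sum_{i\le k}z_i=k\lambda^2+\beta P_0(1-\Gamma)+o(X).$$

*Proof.* Here $k^{-1}\ll|\lambda|\ll X$ and $0<\delta\ll|\lambda|^2$.

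*An exact identity.* Let $\mathbf a=L\mathbf 1=(a_i)$, $\gamma=4\alpha J\delta$ and $q=L\mathbf a+\gamma\mathbf 1$. From $Lz=\mathbf 1-\lambda z$ we get

$$(\lambda^2+\gamma)\,z=\lambda\mathbf 1-\mathbf a+(\lambda+L)^{-1}q .$$

For $i\ge2$, $q_i=a_i^2+v(F_i)(a_i-a_{i-1})+\gamma$. Introduce the smooth functions

$$w=\frac{a^2}{\Delta-\delta},\qquad \tilde a(F)=\int_0^1a'\big(F-t\Delta(F)\big)\,dt .$$

They satisfy $w(F_M)=4\alpha J$ and $\tilde a(F_M)=-2\alpha+o(1)$. Then $q_i=\Delta_ih(F_i)$, where

$$h=w+v\,\tilde a-\delta\,\frac{w-w(F_M)}{\Delta}.$$

Since $\Delta\asymp\delta+x^2$ and $|\Delta'|\lesssim|x|$, the function $h$ is uniformly Lipschitz. Moreover $h(F_M)=2\alpha+o(1)$.

By (A4), $y_i=q_i/p_i$ satisfies $|y_i-y_{i-1}|\lesssim\Delta_i$. This also holds for $i=1,2$, where $\Delta_i\asymp1$. Equation (A6) now gives

$$\lambda(\lambda^2+\gamma)z_i=\lambda^2-\lambda a_i+p_iB_i,\qquad B_i=y_i-\sum_{l\le i}G_{l,i}(y_l-y_{l-1}), \tag{B1}$$

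with $|B_i|\le C$.

Let $i_*$ be the last site with $x_i\le0$. Then $|x_{i_*}|\le\delta$. Steps ending in $-\sqrt\delta\le x\le0$ are $O(\delta)$, so $i_*\gtrsim\delta^{-1/2}\gtrsim k$. Set $\beta=y_{i_*}\asymp1$ and $P_0=\sum_{i_*<i\le k}p_i\asymp X$.

*Sites near the emitter.* Put $i_0=\lceil1/|\lambda|\rceil\ll i_*$. For $i\le i_0$ we have $a_i\ge0$, whence $|z_i|\le|z_{i-1}|+C$. These sites contribute $O(|\lambda|)=o(X)$ to $\lambda^3\sum z_i$ and to $k\lambda^2$.

*The term $\lambda a_i$.* The counting estimate in Lemma 1 gives $|x_i|\lesssim1/i$ for $i\le i_*$. It also gives $x_i\lesssim\min\{X,1/(k-i+1)\}$ for $i>i_*$. Therefore

$$|\lambda|\sum_{i_0<i\le k}|a_i|\lesssim|\lambda|\log(kX)=o(X).$$

*The term $p_iB_i$.* Fix a small $\eta>0$. The sites $i>i_0$ with $x_i\le\eta X$ have total weight $\sum p_i\lesssim\eta X+|\lambda|$. The remaining sites lie within $C/(\eta X)$ of $k$. For such an $i$, divide the sum in $B_i$ into three parts:

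- If $x_l\le-\eta$, then $l\le C/\eta$ and $G_{l,i}=\Gamma+o(1)$.
- The sites with $-\eta<x_l\le\eta X$ have $\sum|y_l-y_{l-1}|\lesssim\eta$.
- If $x_l>\eta X$, then $G_{l,i}=1+o(1)$, because $|\lambda|\ll X$.

The first and third parts telescope, giving $B_i=\beta(1-\Gamma)+O(\eta)+o(1)$. Sum (B1), use $\gamma=o(|\lambda|^2)$, and let $\eta\to0$. This proves the second formula. The first follows because $\lambda^2-\lambda a_k=o(X^2)$ and $p_k\asymp X^2$. ∎

### 3. Instability

**Lemma 3.** *The states are unstable for large $N$ in each of the following cases:*

*(i) $kx_k\to\infty$ and $d_i\gtrsim1$ for all $i$;*

*(ii) the regime is critical, $kx_k\to\infty$ and $x_k\to0$;*

*(iii) $\min_i d_i$ stays below a negative constant.*

*Proof.* In cases (i) and (ii), take $\lambda$ as in Lemma 2. For $i>k$, write

$$z_i=z_i^0+z_k\Pi_i(\lambda),\qquad\Pi_i=\prod_{r=k+1}^i\frac{b_r}{\lambda+d_r},$$

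where $z^0$ solves the recurrence with $z^0_k=0$.

In case (i), $\sum|z_i^0|\lesssim N$ and $\sum\Pi_i(\lambda)=\sum\Pi_i(0)+o(1)$. The last sum is positive and bounded. Put $P=P_0+p_k\sum\Pi_i(0)$.

In case (ii), $F_{k+1}\to F_*$, since $F_*$ is the only point above $F_M+\eta_0$ that the limiting map sends to $F_M$. The minimum $x_b=g(F_b)-F_M$ is nondegenerate, and (3) gives

$$x_b=\chi(\nu_c-\nu)+o(1/N),\qquad |d_{k+1}|\asymp\sqrt{x_k-x_b}. \tag{B2}$$

Thus $|d_{k+1}|\asymp\sqrt X\gg|\lambda|$. All later sites have $d_i\gtrsim1$. It follows that $\sum|z_i^0|\lesssim N$ and $p_k\sum|\Pi_i|\lesssim X^{3/2}$. Put $P=P_0$.

In both cases $P\asymp X$ and $N|\lambda|^3=o(X)$, so

$$\lambda^3Z=k\lambda^2+\beta P\,(1-\Gamma)+o(X). \tag{B3}$$

Let $Y_0$ be an upper bound for $\beta P$, and fix $0<\eta<e^{-Y_0/2}$. Choose

$$\lambda=i\omega+\mu/k,\qquad k\omega^2=Y=(1-\eta)\beta P,$$

with $\mu$ in a compact subset of $\operatorname{Re}\mu>0$. Both $t_k=\sum_{i\le k}d_i^{-1}$ and $\sum_{i\le k}d_i^{-2}$ equal $k(1+o(1))$. Expanding $\log\Gamma$ to second order in $\lambda$ gives

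$$\Gamma=e^{-i\omega t_k-Y/2-\mu}\,(1+o(1)).$$

Along a subsequence, (B3) therefore yields, locally uniformly in $\mu$,

$$\frac{\lambda^3Z}{\beta P}\longrightarrow\eta-A\,e^{-\mu},\qquad|A|\ge e^{-Y_0/2}>\eta .$$

The limit has zeros with $\operatorname{Re}\mu=\log(|A|/\eta)>0$. By Hurwitz's theorem, $Z$ has zeros in the right half plane.

In case (iii), boundedly many $d_i$ are negative, and we may assume that they converge. Take a small circle in the right half plane that surrounds a positive limit of $-d_i$ and avoids the other limits. On this circle the factors $|b_i/(\lambda+d_i)|$ are bounded, and all but boundedly many are below $\rho$. Equation (A3) and Lemma 1 give

$$\frac ZN=\frac\theta\lambda+\frac{1-\theta}{\lambda+a_h}+o(1).$$

This has positive real part, so $Z$ has winding number zero. Thus $Q$ has as many zeros inside the circle as $\prod(\lambda+d_i)$, which has at least one. ∎

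### 4. Exceptional voltages

Call a state *$\eta$-degenerate* if one of its fields lies within $\eta$ of a zero $F^c$ of $g'$ at $J=1$. In the critical regime, only $F^c=F_a$ is counted.

**Lemma 4.** *For small $\eta$ and large $N$, the biases $\phi\in I$ of $\eta$-degenerate states form a set of measure at most $C(\eta+1/N)$.*

*Proof.* Compare two such states with the same $F^c$ and the same degenerate site $n$. Their currents differ by $O(N^{-2})$.

We have $F_M<g(F^c)\le g(F_a)<F_a$. The sites $i<n$ therefore lie on the left branch, away from $F_a$, and $\Delta_{n-1}\gtrsim1$. Estimate (A4) extends to these sites. Their fields are increasing functions of $J$, defined for all currents between the two given ones, with $dF_i/dJ=\nu z_i(0)$. By (A5), $z_i(0)/p_i$ increases with $i$. Hence

$$\sum_{i<n}\frac{dF_i}{dJ}\le\frac{\sum_{i<n}p_i}{p_{n-1}}\,\frac{dF_{n-1}}{dJ}\lesssim\frac{dF_{n-1}}{dJ}.$$

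The sums $\sum_{i<n}F_i$ of the two states thus differ by $O(\eta+N^{-2})$.

Since $F_n$ exceeds $g(F_a)$ by a fixed amount, all later sites lie on the right branch, away from $F_b$. The inverse of $g$ is Lipschitz there, and is a contraction after boundedly many steps. The sums $\sum_{i\ge n}F_i$ thus differ by $O(\eta+N\cdot N^{-2})$.

Each pair $(n,F^c)$ therefore accounts for an interval of $U$ of length $O(\eta+1/N)$. There are at most $2N$ pairs, and $\phi=U/N$. ∎

Now let $\nu<\nu_c$ and fix $\eta$. A sequence of states that are not $\eta$-degenerate has $x_k\gtrsim1$ and $|d_i|\gtrsim1$. Every subsequence has a further subsequence in case (i) or (iii) of Lemma 3. Hence all such states are unstable for large $N$. Lemma 4 and the limit $\eta\to0$ prove (b). For $\nu<\nu_1$, $g'$ has no zeros, so there are no exceptions. ∎

## Appendix C: Proof of Theorem 2

Throughout this Appendix the regime is critical, and $\sigma_k=\alpha\chi sk/N$.

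### 1. States with bounded $kx_k$

By Lemma 1, we may assume that $\alpha k^2\delta\to\xi$.

**Lemma 5.** *If $kx_k$ is bounded above, then $\xi<\pi^2$. Locally uniformly in $t\in(0,1]$,*

$$kx_{\lfloor kt\rfloor}\to-\frac{\psi'(t)}{\alpha\psi(t)},\qquad k^2\Delta_{\lfloor kt\rfloor}\to\frac1{\alpha\psi(t)^2}.$$

*Moreover, $|x_i|\lesssim1/i$ and $\Delta_i\asymp i^{-2}$ for $i\le k$, and*

$$U=U_k+\ell(\xi)/\alpha+o(1). \tag{C1}$$

*Conversely, for each $\xi<\pi^2$, taking $\delta=\xi/(\alpha k^2)$ and inverting $g$ on the left branch produces $k$ sites with these limits.*

*Proof.* Put $r_i=-1/(\alpha x_i)$, and let $t_0$ be small. While $0<r_i\le t_0k$, (A2) shows that the increments

$$r_i-r_{i-1}=\frac{\Delta_i}{\alpha x_ix_{i-1}}$$

are $\asymp1$ and equal $1+O(r_i^{-1}+r_i^2/k^2)$. Thus $r_i=i+O(\log(i+1)+i^3/k^2)$ for $i/k$ small.

For $i/k$ bounded below, $kx_i$ obeys a consistent Euler scheme with step $1/k$ for the Riccati equation $u'=\xi/\alpha+\alpha u^2$. Its only solution that behaves as $-1/(\alpha t)$ at $t=0$ is $u=-\psi'/(\alpha\psi)$. This solution stays finite up to $t=1$ exactly when $\xi<\pi^2$. Since $\psi'^2+\xi\psi^2=1$, we have $u'=1/(\alpha\psi^2)$. The limits, the bounds and the converse follow.

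To prove (C1), sum the relations

$$\log(\Delta_{i-1}/\Delta_i)=-2\alpha x_i+O(i^{-2}).$$

For each fixed $i$, the error term has a limit independent of $\xi$. By dominated convergence,

$$\sum_{i\le k}x_i=\frac{\log\Delta_k}{2\alpha}+\text{const}+o(1)=\frac{\ell(\xi)-\log k}{\alpha}+\text{const}+o(1).$$

Also $F_{k+1}\to F_*$, and the later sites are determined by the right branch. By Lemma 1, $\sum_{i>k}(F_i-F_h)$ tends to a constant independent of $\xi$. These constants define $C_0$. ∎

The first $k$ sites can be continued into a high-field domain exactly when $x_k\ge x_b$. By (B2) and Lemma 5, this requires $f(\xi)\ge\sigma_k-o(1)$. If $f(\xi)-\sigma_k\gtrsim1$, there are two continuations, with $d_{k+1}\asymp\pm k^{-1/2}$. Both satisfy (C1).

**Lemma 6.** *Suppose that $f(\xi)-\sigma_k\gtrsim1$. If $\mathcal Z_\xi$ has a zero with positive real part, both continuations are unstable for large $N$. If $\xi\in\mathcal S$, the continuation with $d_{k+1}>0$ is stable for large $N$.*

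*Proof.* Let $\lambda=\mu/k$ with $\mu$ bounded. For $l\approx kr$ and $i\approx kt$, (A4) and Lemma 5 give

$$p_i/p_l\to\psi(r)^2/\psi(t)^2,\qquad G_{l,i}\to e^{-\mu(t-r)}.$$

Both quantities are uniformly bounded for $l\le i$. By (A5), $|z_i|\lesssim i$ and $k^{-2}\sum_{i\le k}z_i\to\mathcal Z_\xi(\mu)$. The sites $i>k$ contribute $O(N+k^{3/2})$. Therefore

$$k^{-2}Z(\mu/k)\to\mathcal Z_\xi(\mu)$$

locally uniformly in $\mu$. Hurwitz's theorem proves the first assertion. For $\xi\in\mathcal S$, the same limit excludes zeros with $\operatorname{Re}\lambda\ge0$ and $k|\lambda|\le M$, for any fixed $M$.

It remains to consider $\operatorname{Re}\lambda\ge0$ and $k|\lambda|\ge M$. We have $\lambda z-\mathbf 1=-(\lambda+L)^{-1}\mathbf a$. Apply (A6) with $y_i=a_i/p_i$. Lemma 5 gives

$$|a_i|\lesssim i^{-1},\quad|a_i-a_{i-1}|\lesssim i^{-2},\quad p_i\asymp i^{-2},\quad|p_i^{-1}-p_{i-1}^{-1}|\lesssim i .$$

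Hence $|y_i-y_{i-1}|\le C$ and $|\lambda z_i-1|\lesssim1/(i|\lambda|)$. For $i\le1/|\lambda|$ we use instead $|z_i|\lesssim i$. Together these give

$$\sum_{i\le k}|\lambda z_i-1|\lesssim\frac{1+\log(k|\lambda|)}{|\lambda|},\qquad|\lambda z_k|\le C .$$

If $d_{k+1}>0$, it follows that $|\lambda z_{k+1}|\lesssim\sqrt k$. Applying (A3) to the remaining sites, we obtain

$$\lambda Z=k+(N-k)\frac{\lambda}{\lambda+a_h}+O\Big(\frac{k\log M}{M}+\sqrt k\Big).$$

The real part is positive for large $M$ and $N$. As all $d_i>0$, the state is stable. ∎

### 2. Zeros of the limiting impedance

**Lemma 7.** *The set $\mathcal M$ of $\xi<\pi^2$ for which $\mathcal Z_\xi$ has a purely imaginary zero is discrete. The set $\mathcal S$ has the properties stated in Section III, and its boundary lies in $\mathcal M$.*

*Proof.* Write $\mathcal Z_\xi(\mu)=\int_0^1H(\tau)e^{-\mu\tau}d\tau$, where

$$H(\tau)=\int_\tau^1\frac{\psi(t-\tau)^2}{\psi(t)^2}\,dt .$$

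Then $H(0)=1$, $H(1)=0$ and $|H'(\tau)|\lesssim1+|\log\tau|$. Thus

$$\mu\,\mathcal Z_\xi(\mu)=1+\int_0^1H'(\tau)\,e^{-\mu\tau}\,d\tau . \tag{C2}$$

For $\xi\le\pi^2/4$ we have $\psi'\ge0$ on $[0,1]$, so $-H'$ is a probability density. The integral in (C2) then has modulus below one for $\operatorname{Re}\mu\ge0$, $\mu\ne0$. (This is the classical Eneström–Kakeya argument in integral form.) Since $\mathcal Z_\xi(0)>0$, such $\xi$ belong to $\mathcal S$.

The function $\mathcal Z$ is holomorphic on $\Omega\times\mathbb C$, where $\Omega=\mathbb C\setminus[\pi^2,\infty)$. By (C2) and the Riemann–Lebesgue lemma, its zeros with $\operatorname{Re}\mu\ge0$ are bounded, locally uniformly in $\xi$. Hence $\mathcal S$ is open and its boundary lies in $\mathcal M$.

The same bound shows that the analytic set $\{\mathcal Z_\xi(\mu)=\mathcal Z_\xi(-\mu)=0\}$ projects properly into $\Omega$. By Remmert's theorem [11], the image of an analytic set under a proper holomorphic map is analytic. Our image omits $\xi=0$, so it is discrete. It contains $\mathcal M$.

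Finally, suppose that $\xi_n\in\mathcal S$ and $\xi_n\to\pi^2$. Take $\nu=\nu_c$, choose $k/N$ so that $\phi$ lies inside $I$, and apply Lemma 6 with $N=N_n$ sufficiently large. This gives stable states with $kx_k\to\infty$ and $x_k\to0$, contradicting Lemma 3(ii). So $\sup\mathcal S<\pi^2$, and $\mathcal S$ has finitely many boundary points. ∎

### 3. Location of the windows

Fix a small $\eta$. There is an $M$ such that, for large $N$, all states with $kx_k>M$ that are not $\eta$-degenerate are unstable. Otherwise we could find a sequence of exceptions with $kx_k\to\infty$. A subsequence with $x_k\to0$ contradicts Lemma 3(ii). If instead $x_k\gtrsim1$, no field approaches $F_b$, since its predecessor would be site $k$ and would approach $F_M$. Then $|d_i|\gtrsim1$, and Lemma 3(i) or (iii) gives a contradiction.

For states with $kx_k\le M$, the parameter $\xi$ lies in a fixed compact interval below $\pi^2$. Enlarge this interval to contain all the values occurring in (5). Discard the following voltages:

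- those of $\eta$-degenerate states;
- those within $\eta'$ of a point $U_k+\ell(\xi)/\alpha$, where $\xi$ lies in this interval and either $\xi\in\mathcal M$ or $f(\xi)=\sigma_k$.

By Lemmas 4 and 7, the discarded biases have measure at most $C(\eta+1/N)+C_M\eta'$. Let $U$ be one of the remaining voltages.

Suppose that $U\notin W_N$. Any state of voltage $U$ with $kx_k\le M$ has $f(\xi)-\sigma_k\gtrsim1$, by (C1) and the existence condition. Its limiting $\xi$ lies outside $\mathcal S\cup\mathcal M$, so $\mathcal Z_\xi$ has a zero with positive real part. By Lemma 6 this state is unstable for large $N$. Thus the bias is oscillatory.

Suppose that $U\in W_N$. The corresponding $\xi$ lies a fixed distance inside $\mathcal S\cap\{f>\sigma_k\}$. The continuations with $d_{k+1}>0$ and nearby values of $\xi$ form a continuous family, which is stable for large $N$ by Lemma 6. By (C1) and the intermediate value theorem, one member has voltage exactly $U$. Thus the bias is static.

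Letting $N\to\infty$, then $\eta'\to0$, and then $\eta\to0$ proves Theorem 2. ∎
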